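\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{ThmA}{Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\CC}{\mathbb{C}}
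\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ds}{/\!\!/}
\newcommand{\reg}{\mathrm{reg}}

\title{Class groups and symplectic resolutions of character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary complex reductive group $G$, we determine which connected components of the character variety of a genus one surface admit symplectic resolutions. This completes the classification for compact Riemann surfaces. In every genus $g>0$, we compute the divisor class group of each component and prove that its Picard group vanishes. Apart from one exception in genus two, for $g>1$ the coordinate ring is a unique factorisation domain exactly when the derived subgroup of $G$ is simply connected. For $g>1$, we also classify the components with symplectic resolutions when the surface has punctures with arbitrary conjugacy classes.
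\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The moduli space of $G$-local systems on a compact Riemann surface carries Goldman's symplectic form \cite{Gol}, and it has symplectic singularities in Beauville's sense \cite{Beau}. The latter result is due to Bellamy-Schedler \cite{BS} in type A, and to Herbig-Schwarz-Seaton \cite{HSS} and Shu \cite{Shu1} in general. Two finer questions govern its birational geometry: how far are its Weil divisors from being principal, and does it have a symplectic resolution? The main theorems of \cite{Shu1} state that every component is $\QQ$-factorial, and they answer the second question if $g>1$, or if $g=1$ and $G$ is almost simple. In this article we answer both questions for all reductive groups and all $g>0$.

We fix the following notation. Let $G$ be a connected complex reductive group, with connected centre $S$ and derived subgroup $G_1$. Let $\tilde G=\prod_i\tilde G_i$ be the simply connected cover of $G_1$, with each $\tilde G_i$ almost simple, and put
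$$
Z:=\ker(\tilde G\to G_1),\qquad K:=\ker(S\times\tilde G\to G).
$$
Let $\Pi$ be the fundamental group of a compact Riemann surface of genus $g>0$. For $z=(z_i)_i$ in the centre $Z_{\tilde G}$, the twisted character variety $\Ch_z(\Pi,\tilde G)$ is the affine quotient by $\tilde G$ of the variety of solutions of $\prod_{i=1}^g[A_i,B_i]\cdot z=1$. Put
\begin{equation}\label{eq-comp}
\Ch(\Pi,G)_z:=\big(S^{2g}\times\Ch_z(\Pi,\tilde G)\big)/K^{2g}.
\end{equation}
For $z\in Z$ these are the connected components of $\Ch(\Pi,G)=\Hom(\Pi,G)\ds G$, and the other values of $z$ give the components of its twisted versions \cite[\S 3.2]{Shu1}. We allow any $z\in Z_{\tilde G}$.

\subsection*{The case $g=1$}

The work of Borel-Friedman-Morgan \cite{BFM} attaches a simply connected group $H_i$ to each pair $(\tilde G_i,z_i)$. It is $\tilde G_i$ if $z_i=1$, and otherwise it is given by the following table.
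\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$\tilde G_i$ & $z_i\ne1$ & $H_i$\\ \hline
$\SL_n$ & of order $d$ & $\SL_{n/d}$\\
$\Spin_{2n+1}$ & & $\Sp_{2n-2}$\\
$\Sp_{2n}$ & & $\Sp_{2\lfloor n/2\rfloor}$\\
$\Spin_{2n}$ & in $\pi_1(\SO_{2n})$ & $\Sp_{2n-4}$\\
$\Spin_{4m+2}$ & of order $4$ & $\Sp_{2m-2}$\\
$\Spin_{4m}$ & not in $\pi_1(\SO_{4m})$ & $\Spin_{2m+1}$\\
$E_6$ & & $G_2$\\
$E_7$ & & $F_4$\\ \hline
\end{tabular}
\end{center}
The group $Z_{\tilde G_i}/\langle z_i\rangle$ embeds in the centre of $H_i$ (Lemma \ref{Lem-kernel}). Write $H=\prod_iH_i$, and let $\bar Z\subset H$ be the image of $Z$.

\begin{ThmA}[\S\ref{subsec-g1-all}]\label{Thm-A}
Let $g=1$ and let $G$ be any reductive group. Then $\Ch(\Pi,G)_z$ admits a symplectic resolution if and only if $H/\bar Z$ is a direct product of groups of the form $\SL_n$, $\Sp_{2n}$ and $\SO_{2n+1}$. In that case it admits a projective one.
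\end{ThmA}

For the identity component, $H/\bar Z$ is simply $G_1$. As an example, let $G=(\Sp_{2a}\times\Sp_{2b})/\{\pm(1,1)\}$. Its identity component has no symplectic resolution, whereas its other component has one.

Theorem \ref{Thm-A} was known for identity components in type A \cite[Theorem 1.10]{BS} and for almost simple groups \cite[Theorem C]{Shu1}, and the general case is left open in \cite{Shu1}. Other partial results on identity components appear in \cite[\S 4.6]{KS}, \cite[Theorem 4.5]{FGZ} and \cite{BFGKNU}. Our proof needs neither terminalisations nor the classification of linear quotients with symplectic resolutions. A single computation with a Coxeter element, used twice, produces all the obstructions.

\subsection*{Class groups}

For $g=1$, we have $\Ch(\Pi,G)_z\cong(T_z\times T_z)/W_z$ for a torus $T_z$ and a Weyl group $W_z$, which are recalled in \S\ref{subsec-g1-all}. We write $X(T)$ for the character lattice of a torus $T$.

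\begin{ThmA}[\S\ref{subsec-Cl} and \S\ref{subsec-g1-Cl}]\label{Thm-B}
Let $G$ be any reductive group, $g>0$, and $Y=\Ch(\Pi,G)_z$. Then $\Pic Y=0$, and $\Cl Y$ is the following finite group.
\begin{itemize}
\item[(i)] If $g>2$, then $\Cl Y\cong\Hom(Z,\CC^*)^{2g}$.
\item[(ii)] If $g=2$, then $\Cl Y\cong\Hom(Z,\CC^*)^{4}\oplus(\ZZ/2)^{\kappa}$, where $\kappa$ is the number of indices $i$ with $\tilde G_i\cong\SL_2$ and $z_i=1$.
\item[(iii)] If $g=1$, then $\Cl Y\cong\Hom(W_z,\CC^*)\oplus H^1(W_z,X(T_z))^{2}$.
\end{itemize}
\end{ThmA}

\begin{Cor}\label{Cor-UFD}
For $g>1$, the following are equivalent: $\CC[Y]$ is a unique factorisation domain; $Y$ is locally factorial; $G_1$ is simply connected and, if $g=2$, also $\kappa=0$.
\end{Cor}

\begin{Rem}
For $\GL_n$ and $\SL_n$, local factoriality was treated in \cite{BS}. For general $G$, the $\QQ$-factoriality of $Y$ is stated in \cite[Theorem 6.3]{Shu1}, and \cite{Shu2} prepares a completion of its proof by studying maximal stabilisers. We do not use that theorem, and Theorem \ref{Thm-B} gives an independent proof. Corollary \ref{Cor-UFD} shows that the factoriality assertion in \cite[Theorem 6.3]{Shu1} needs the hypothesis that $G_1$ is simply connected. The corollary is the analogue for closed surfaces of a criterion that Lawton-Manon conjectured for free groups \cite[Conjecture 2.8]{LM}.
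\end{Rem}

The main step is Theorem \ref{Thm-fibres}. It says that for a simply connected almost simple group and $g>1$, \emph{every} fibre of the product of $g$ commutators has a factorial coordinate ring, unless the group is $\SL_2$ and $g=2$. We bound the rank of the class group by counting points over finite fields, and we exclude torsion by a homological argument.

\subsection*{Punctured surfaces with $g>1$}

Since Theorem \ref{Thm-fibres} covers all fibres, it also applies in the presence of punctures. For a tuple $\cC=(C_1,\ldots,C_k)$ of conjugacy classes of $G$, with $k\ge1$, consider the reduced varieties
$$
\Rep_{\cC}(\Pi,G):=\Big\{(A_i,B_i,M_j)\in G^{2g}\times\prod_j\overline{C}_j\ \Big|\ \prod_{i=1}^g[A_i,B_i]\prod_{j=1}^kM_j=1\Big\}
$$
and $\Ch_{\cC}(\Pi,G):=\Rep_{\cC}(\Pi,G)\ds G$. If they are nonempty, then we can write $C_j=s_jC_j'$, where $C'_j$ is a class of $G_1$, $s_j\in S$ and $\prod_js_j=1$. Put $\cC'=(C'_j)_j$.

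A tuple of classes of $\SL_n$ is called \emph{divisible} if it has the form $(D_j^{\oplus m})_j$, where $m>1$ and the $D_j$ are classes of $\GL_{n/m}$ with $\prod_j\det D_j=1$. Otherwise it is \emph{indivisible}. Multiplying the classes by scalars with product $1$ does not affect this property.

\begin{ThmA}[\S\ref{subsec-nonA} and \S\ref{subsec-A}]\label{Thm-C}
Let $g>1$, let $G$ be any reductive group, and let $\cC$ be any tuple of conjugacy classes. An irreducible component of $\Ch_{\cC}(\Pi,G)$ admits a symplectic resolution if and only if
\begin{itemize}
\item[(i)] $G_1\cong\prod_i\SL_{n_i}$, and
\item[(ii)] for every $i$, either the image of $\cC'$ in $\SL_{n_i}$ is indivisible, or $g=n_i=2$.
\end{itemize}
In that case it admits a projective one.
\end{ThmA}

The group $\GL_n$ was treated by Schedler-Tirelli \cite{ST}, and indivisibility is their $q$-indivisibility. Taking trivial classes recovers \cite[Theorem B]{Shu1}. We do not treat punctured surfaces of genus zero or one.

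\subsection*{Organisation of the article}

Section \ref{sec-Pre} contains obstructions to symplectic resolutions and tools for computing class groups. Section \ref{sec-Rep} studies the fibres of the commutator map. The results for $g>1$ are deduced in Section \ref{sec-Main}. Section \ref{sec-g1} deals with $g=1$, and depends only on Section \ref{sec-Pre}.

\section{Preliminaries}\label{sec-Pre}

Varieties are reduced and defined over $\CC$. An affine variety is called \emph{factorial} if its coordinate ring is a unique factorisation domain. A tuple of elements of a reductive group is \emph{irreducible} if no proper parabolic subgroup contains it. Its orbit is then closed, and its stabiliser is finite modulo the centre \cite[Proposition 3.1]{Shu1}.

\subsection{Symplectic resolutions}

A symplectic resolution is a proper birational morphism from a smooth variety to which the given $2$-form extends as a symplectic form. It factors through the normalisation, and it can be pulled back along \'etale morphisms. Our nonexistence results do not assume projectivity.

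\begin{Fact}\label{Fact-res}
Let $\pi:\tilde X\to X$ be a resolution of a normal variety.
\begin{itemize}
\item[(1)] If $\pi$ is symplectic, then each exceptional divisor maps onto a subvariety of codimension two in $X$, contained in the singular locus.
\item[(2)] If $X$ has log terminal singularities, for instance if $\pi$ is symplectic, then $\pi_1(\tilde X)\to\pi_1(X)$ is an isomorphism \cite{Tak}.
\item[(3)] If $\pi$ contracts no divisor and $\Cl(\cO_{X,x})$ is a torsion group, then $X$ is smooth at $x$ \cite[1.40]{Deb}.
\end{itemize}
\end{Fact}

Part (1) is a case of the semismallness theorem of Kaledin and Namikawa. Indeed, $\pi$ is crepant, so it is an isomorphism over $X^{\reg}$. Apply \cite[Lemma 2.9]{Kal} to a projective resolution dominating $\pi$. It shows that the restriction of the symplectic form to a divisor $E$ is generically pulled back from $\pi(E)$. This restriction has rank $\dim X-2$, so $\dim\pi(E)\ge\dim X-2$.

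\begin{Lem}\label{Lem-free}
Let a finite group $F$ act on a normal irreducible quasi-projective variety $U$, so that the fixed locus of each $\sigma\ne1$ has codimension at least three. If $U/F$ admits a symplectic resolution, then the action is free.
\end{Lem}
\begin{proof}
Let $\pi:\tilde X\to X=U/F$ be the resolution, and let $B\subset X$ be the image of the fixed loci. By Fact \ref{Fact-res} (1), $\pi^{-1}(B)$ contains no divisor. The pullback of $U\to X$ to $\tilde X\setminus\pi^{-1}(B)$ is \'etale, so it extends to a finite \'etale cover of $\tilde X$. By Fact \ref{Fact-res} (2), this comes from a finite \'etale cover of $X$. The latter agrees with $U$ over a dense open subset, hence everywhere by normality. So $U\to X$ is \'etale.
\end{proof}

The following consequence is a form of a theorem of Verbitsky \cite{Ver}.

\begin{Cor}\label{Cor-Ver}
Let a finite group $W$ act faithfully on a smooth irreducible quasi-projective variety $U$, and suppose that $U/W$ admits a symplectic resolution. Then each stabiliser $W_u$ is generated by elements whose fixed space in $T_uU$ has codimension at most two.
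\end{Cor}
\begin{proof}
Let $W_0$ be the normal subgroup of $W_u$ generated by these elements. Choose a $W_u$-stable open neighbourhood $U'$ of $u$ such that $U'/W_u\to U/W$ is \'etale and the fixed locus in $U'$ of each element of $W_u$ is connected. Lemma \ref{Lem-free} applies to $W_u/W_0$ acting on $U'/W_0$. This action has a fixed point, so $W_u=W_0$.
\end{proof}

\subsection{Class groups}

\begin{Fact}\label{Fact-Cl}\hfill
\begin{itemize}
\item[(1)] Let a finite group $F$ act on a normal irreducible affine variety $V$, freely outside codimension two. There is an exact sequence
$$0\to H^1(F,\cO(V)^*)\to\Cl(V/F)\to\Cl V.$$
If a cocycle $(u_\sigma)_\sigma$ gives a Cartier class, then $u_\sigma(p)=1$ whenever $\sigma p=p$.
\item[(2)] Let $U$ and $U'$ be smooth irreducible quasi-projective varieties. If $U$ has a smooth projective compactification with $b_1=0$, then $\Pic(U\times U')=\Pic U\oplus\Pic U'$.
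\item[(3)] Let a connected semi-simple group act on a normal variety. A rational function with invariant divisor is invariant. In particular, the quotient of a factorial affine variety by such a group is factorial.
\end{itemize}
\end{Fact}

These facts are standard. For (1), identify $\Cl(V/F)$ with the group of equivariant line bundles on the free part of $V^{\reg}$, and note that stabilisers act trivially on the fibres of a line bundle pulled back from $V/F$. Part (2) follows from the projective case. Part (3) holds because the function is semi-invariant, by Rosenlicht's theorem on units.

We use the usual convention for counting points. A complex variety is spread out over a finitely generated subring of $\CC$, which may be enlarged, and is then specialised to finite fields $\FF_q$. Implied constants do not depend on $q$.

\begin{Lem}\label{Lem-count}
Let $U$ be a smooth irreducible quasi-projective variety of dimension $D$. Suppose that $H_1(U,\ZZ)=0$ and that $|U(\FF_q)|=q^D+\varepsilon q^{D-1}+O(q^{D-2})$ for a constant $\varepsilon$. Then $\cO(U)^*=\CC^*$, smooth projective compactifications of $U$ have $b_1=0$, and $\Pic U$ is free of rank at most $\varepsilon$.
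\end{Lem}
\begin{proof}
A nonconstant unit is a dominant map to $\CC^*$ and would give a nonzero class in $H^1(U,\ZZ)$. Let $\bar U$ be a smooth projective compactification, with $\delta$ boundary divisors. Since $\pi_1(U)\to\pi_1(\bar U)$ is surjective, we have $b_1(\bar U)=0$, and so $\Pic\bar U$ embeds in $H^2(\bar U,\ZZ)$. The boundary divisors are independent in $\Pic\bar U$, because units are constant. Hence $\Pic U$ is finitely generated of rank at most $b_2-\delta$, where $b_2=b_2(\bar U)$. It is torsion free by the Kummer sequence.

Fix a good specialisation to a field $\FF_q$ over which all boundary components are defined. Deligne's theorem on the Weil conjectures and the Lang-Weil estimate give
$$
|U(\FF_{q^n})|=q^{nD}+\Big(\sum_{j=1}^{b_2}\omega_j^n-\delta\Big)q^{n(D-1)}+O(q^{n(D-3/2)}),\qquad|\omega_j|=1.
$$
Let $n\to\infty$ along a sequence on which every $\omega_j^n$ tends to $1$. We obtain $b_2-\delta=\varepsilon$.
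\end{proof}

\section{Factoriality of representation varieties}\label{sec-Rep}

In this section, $G$ is simply connected and almost simple, of dimension $d$ and rank $r$, with its split model over $\ZZ$. For $h\ge1$, let
$$
\mu_h:G^{2h}\to G,\qquad(A_i,B_i)_i\mapsto\prod_{i=1}^h[A_i,B_i].
$$
This map is surjective \cite{Ree}. Its critical locus $\Gamma_h$ consists of the tuples that fix a nonzero vector of $\mathfrak g=\Lie G$ (see \cite{Gol}). In particular, $\Gamma_h\subset\Gamma_1\times G^{2h-2}$.

\subsection{Dimension estimates}

The formula of Frobenius states that, for $y\in G(\FF_q)$,
\begin{equation}\label{eq-Frob}
|\mu_h^{-1}(y)(\FF_q)|=|G(\FF_q)|^{2h-1}\big(1+f_h(y)\big),\qquad f_h(y):=\sum_{\chi\ne1}\frac{\chi(y)}{\chi(1)^{2h-1}},
\end{equation}
where $\chi$ runs over the nontrivial irreducible characters of $G(\FF_q)$. There are $O(q^r)$ of these \cite{FG}, and for large $q$ their degrees are at least a positive constant times $q^r$ \cite{LaS}. The bound $|\chi(y)|\le\chi(1)$ and the orthogonality relations therefore give
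\begin{align}
\max_y|f_h(y)|&=O(q^{-r(2h-3)})&&(h\ge2),\label{eq-sup}\\
\sum_yf_h(y)^2&=O(q^{d-r(4h-3)})&&(h\ge1).\label{eq-L2}
\end{align}
Recall also that $|G(\FF_q)|=q^d(1+O(q^{-2}))$. The use of \eqref{eq-sup} in part (ii) below is due to Liebeck-Shalev \cite{LiS}; see also \cite{AA}.

\begin{Lem}\label{Lem-irr}\hfill
\begin{itemize}
\item[(i)] $\Gamma_h$ has codimension at least $r+1$ in $G^{2h}$.
\item[(ii)] For $h\ge2$, the map $\mu_h$ is flat. Each scheme-theoretic fibre is an integral local complete intersection and contains irreducible tuples.
\item[(iii)] For $h\ge1$, there is an open subset $\Omega_h\subset G$, with complement of codimension at least two, over which the fibres of $G^{2h}\setminus\Gamma_h\to G$ are nonempty and irreducible.
\end{itemize}
\end{Lem}
\begin{proof}
(i) We may assume $h=1$. Each fibre of $\mathfrak g\to\mathfrak g\ds G$ has finitely many orbits. So the vectors $x$ whose centraliser has dimension $m$ form a set of dimension at most $d-m+r$. If $x\ne0$, then $d-m\ge2h^\vee-2\ge2r$, where $h^\vee$ is the dual Coxeter number. Hence the triples $(x,A,B)$ with $x\neq0$ fixed by $A$ and $B$ form a set of dimension at most $2d-r$. This set maps onto $\Gamma_1$ with fibres of positive dimension.

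(ii) Every component of a fibre has dimension at least $(2h-1)d$. By \eqref{eq-sup} and the Lang-Weil estimate, there is just one component, and it has this dimension. So $\mu_h$ is flat and its fibres are local complete intersections. Since $\mu_{h-1}$ is surjective, any irreducible pair $(A_1,B_1)$ extends to a point of any given fibre. This point is not critical, so the fibre is generically reduced, and hence reduced.

(iii) By (ii), we may assume $h=1$. By (i), the points $y$ with $\mu_1^{-1}(y)\subset\Gamma_1$ form a set of codimension at least two. It remains to show that $\mu_1^{-1}(y)$ is irreducible for $y$ general in any given prime divisor $B\subset G$.

Suppose that this fails and that $r\ge2$. After a dominant \'etale base change $B'\to B$, the family has two components with distinct, geometrically irreducible fibres of dimension at least $d$. By the Lang-Weil estimate, for suitable large $q$ we have $f_1\ge1/2$ on the image of $B'(\FF_q)$, and the size of this image is at least a positive constant times $q^{d-1}$. This contradicts \eqref{eq-L2}.

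Now let $G=\SL_2$ and $y\ne1$. The equation is $BA^{-1}B^{-1}=A^{-1}y$, so $A$ lies on the surface $\Sigma\subset\SL_2$ defined by $\Tr(A^{-1}(y-1))=0$. This surface is irreducible, since the determinant has rank at least two on any hyperplane of matrices. It is stable under $A\mapsto-A$, so $\Tr A\ne\pm2$ on a dense open subset. There the solutions $B$ form a coset of a one-dimensional torus. For $A=\pm1$ there is no solution, and for the other $A$ the solutions have dimension at most one. As all components of $\mu_1^{-1}(y)$ have dimension at least three, there is only one.
\end{proof}

\begin{Lem}\label{Lem-normal}
If $g\ge2$ and $(g,r)\ne(2,1)$, then every fibre of $\mu_g$ is normal.
\end{Lem}
\begin{proof}
By Lemma \ref{Lem-irr} (ii) and Serre's criterion, it suffices to show that the condition $(A_1,B_1)\in\Gamma_1$ has codimension at least two in $\mu_g^{-1}(y)$. For $t\in G(\FF_q)$, put
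$$c(t):=|(\Gamma_1\cap\mu_1^{-1}(t))(\FF_q)|\big/|G(\FF_q)|.$$
Lemma \ref{Lem-irr} (i) gives $\sum_tc(t)=O(q^{d-r-1})$. We have $0\le c\le1+f_1$. Separating the cases $c\le2$ and $c>2$, we get $c^2\le2c+4f_1^2$, so $\sum_tc(t)^2=O(q^{d-r})$ by \eqref{eq-L2}. The number of points of the locus in question is
$$
|G(\FF_q)|^{2g-2}\sum_tc(t)\big(1+f_{g-1}(t^{-1}y)\big)=O\Big(q^{(2g-1)d}\big(q^{-r-1}+q^{-r(2g-3)}\big)\Big),
$$
by \eqref{eq-L2} and the Cauchy-Schwarz inequality. Since $r(2g-3)\ge2$, the Lang-Weil estimate completes the proof.
\end{proof}

\subsection{The first homology group}

\begin{Prop}\label{Prop-H1}
Let $g\ge2$ and $y\in G$, and let $U$ be the smooth locus of $\mu_g^{-1}(y)$. Then $H_1(U,\ZZ)=0$.
\end{Prop}
\begin{proof}
The group is finitely generated, so it suffices to work with coefficients in $\FF_p$ for every prime $p$. Put $\Omega:=\{t\in\Omega_1\mid t^{-1}y\in\Omega_{g-1}\}$. The group $G$ is $2$-connected and $G\setminus\Omega$ has complex codimension at least two. Hence $H_1(\Omega)=H_2(\Omega)=0$.

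Let $\phi:N\to\Omega$ be any smooth surjection with connected fibres of dimension $m$. The trace map identifies $R^{2m}\phi_!\FF_p$ with the constant sheaf. In the Leray spectral sequence with compact supports, we thus have $E_2^{2d-1,2m}=H_1(\Omega)=0$ and $E_2^{2d-2,2m}=H_2(\Omega)=0$. It follows that
\begin{equation}\label{eq-Leray}
H_1(N)\cong H_c^{2d+2m-1}(N)\cong H_c^{2d}(\Omega,R^{2m-1}\phi_!\FF_p).
\end{equation}
Let $\phi':N'\to\Omega$ be a second such map, of relative dimension $m'$. Then $\psi:N\times_\Omega N'\to\Omega$ is a third, and the K\"unneth formula gives
$$R^{2m+2m'-1}\psi_!\FF_p\cong R^{2m-1}\phi_!\FF_p\oplus R^{2m'-1}\phi'_!\FF_p.$$
By \eqref{eq-Leray}, we have $H_1(N\times_\Omega N')\cong H_1(N)\oplus H_1(N')$.

Take $\phi=\mu_1$ on $G^2\setminus\Gamma_1$ and $\phi'(x)=y\,\mu_{g-1}(x)^{-1}$ on $G^{2g-2}\setminus\Gamma_{g-1}$, both restricted over $\Omega$. Lemma \ref{Lem-irr} shows that they satisfy our hypotheses. It also shows that $N$ and $N'$ have complements of codimension at least two in $G^2$ and $G^{2g-2}$, so they are simply connected. Finally, $N\times_\Omega N'$ is a dense Zariski open subset of $U$, so its first homology surjects onto $H_1(U)$.
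\end{proof}

\subsection{Factoriality}

\begin{Thm}\label{Thm-fibres}
Let $g\ge2$, $y\in G$ and $R=\mu_g^{-1}(y)$. If $(g,r)=(2,1)$, assume that $y=\pm1$. Then $R$ is normal, its units are constant, and its smooth projective models have $b_1=0$. Moreover, $R$ is factorial unless $(g,r,y)=(2,1,1)$, in which case $\Cl R$ is free of rank at most one.
\end{Thm}
\begin{proof}
Put $D=(2g-1)d$. If $(g,r)\ne(2,1)$, then $R$ is normal by Lemma \ref{Lem-normal}, and $|R(\FF_q)|=q^D+O(q^{D-2})$ by \eqref{eq-sup}.

If $(g,r)=(2,1)$, then $R$ is normal by \cite[Corollary 5.4]{Shu1}. For odd $q$, the group $\SL_2(\FF_q)$ has $q/4+O(1)$ irreducible characters for each degree $q\pm1$ and each central character. Its five other nontrivial characters have degree at least $(q-1)/2$. So \eqref{eq-Frob} gives $|R(\FF_q)|=q^D+\varepsilon q^{D-1}+O(q^{D-2})$, with $\varepsilon=1$ for $y=1$ and $\varepsilon=0$ for $y=-1$.

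By normality, the same estimates hold for $R^{\reg}$. Now apply Proposition \ref{Prop-H1} and Lemma \ref{Lem-count}.
\end{proof}

\section{Main results for $g>1$}\label{sec-Main}

We return to the notation of the introduction and assume $g>1$. Let $\tilde T\subset\tilde G$ be a maximal torus with Weyl group $W$. Call $w\in W$ \emph{elliptic} if it fixes no nonzero vector in $\Lie\tilde T$; Coxeter elements are examples. For elliptic $w$, the endomorphism $t\mapsto t\,w(t)^{-1}$ of $\tilde T$ is surjective. The next lemma supplies all the fixed points that we need.

\begin{Lem}\label{Lem-fixed}
Let $w$ be elliptic, and let $s\in\tilde T$ be such that $c:=s\,w(s)^{-1}$ is central. For any $t\in\tilde T$, there is an irreducible tuple $(A_i,B_i)_i\in\tilde G^{2g}$ with $\prod_i[A_i,B_i]\cdot t=1$, such that conjugation by $s$ multiplies $A_1$ by $c$ and fixes the other entries. The same holds with any other entry in place of $A_1$.
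\end{Lem}
\begin{proof}
Let $A_1$ represent $w$, and choose $B_1\in\tilde T$ with $w(B_1)B_1^{-1}t=1$. Let $A_2$ generate a Zariski dense subgroup of $\tilde T$, and let the remaining entries be $1$. A parabolic subgroup containing the tuple contains $\tilde T$, and $w$ lies in the Weyl group of its Levi factor. As $w$ is elliptic, this subgroup is $\tilde G$. The other entries are treated in the same way.
\end{proof}

\subsection{Class groups}\label{subsec-Cl}

We begin with the exceptional factor. The double cover used below was studied by Heu-Loray \cite{HL} and by Felisetti-Mauri \cite{FM}. The latter also computed the fundamental group of the smooth locus of the corresponding Dolbeault space.

\begin{Prop}\label{Prop-SL2}
Let $g=2$ and $X=\Ch(\Pi,\SL_2)$. Then $\Cl X\cong\ZZ/2$ and $\Pic X=0$. The generator of $\Cl X$ comes from an \'etale double cover of $X^{\reg}$ to which the action of $\{\pm1\}^4$ lifts.
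\end{Prop}
\begin{proof}
Recall from \cite{BS} that $X^{\reg}$ is the irreducible locus. Its complement has codimension two, and near a general point of the complement, $X$ is analytically isomorphic to $\CC^4\times\CC^2/\{\pm1\}$.

Let $R=\Hom(\Pi,\SL_2)$, which has dimension $9$, and let $R^\heartsuit$ be its irreducible locus. The upper triangular representations with a given diagonal part form a vector space. Its dimension is $3$, except for the $16$ central diagonal parts, where it is $4$. Hence $R\setminus R^\heartsuit$ contains exactly one prime divisor $E$, and $E$ dominates the singular locus of $X$.

The class of $E$ has infinite order. Otherwise, by Fact \ref{Fact-Cl} (3), a function on $X$ would have a nonempty zero locus of codimension two. By Theorem \ref{Thm-fibres}, the group $\Pic R^\heartsuit=\Cl R/\ZZ E$ is therefore finite. By Fact \ref{Fact-Cl} (3) again, $\Cl X=\Pic X^{\reg}$ embeds in it. The units of $X$ are constant, so the Kummer sequence gives
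$$\Cl X\cong\Hom(H_1(X^{\reg},\ZZ),\QQ/\ZZ).$$
By Proposition \ref{Prop-H1}, the group $H_1(R^\heartsuit,\ZZ)$ is generated by a small loop around a general point of $E$. It surjects onto $H_1(X^{\reg},\ZZ)$, as $R^\heartsuit\to X^{\reg}$ is a principal $\PGL_2$-bundle. Thus $H_1(X^{\reg},\ZZ)$ is a quotient of the local fundamental group $\ZZ/2$ at a general singular point. Consequently $|\Cl X|\le2$, and no connected double cover of $X^{\reg}$ extends to an \'etale cover of $X$. The latter statement gives $\Pic X=0$.

It remains to construct the cover. The group $\Pi$ is the subgroup of even words in
$$\Pi'=\langle\sigma_1,\ldots,\sigma_6\mid\sigma_j^2=\sigma_1\cdots\sigma_6=1\rangle.$$
The hyperelliptic involution fixes every point of $X^{\reg}$ (see \cite{HL}). By Schur's lemma, each such point has exactly two extensions $\Pi'\to\GL_2$ up to conjugation, and they differ by the sign character. These form a double cover of $X^{\reg}$.

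Consider the tuples $(a,a,b,b,c,c)$, where $a,b,c$ are traceless involutions, whose restriction to $\Pi$ is irreducible. They form an irreducible variety, which is nonempty (take the Pauli matrices) and stable under changing all signs. So the cover is connected. Finally, $\Hom(\Pi',\{\pm1\})\cong(\ZZ/2)^5$ acts on the cover by tensor product, and its map to $\Hom(\Pi,\{\pm1\})$ is a split surjection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-B} for $g>1$]
Put $\kappa=0$ if $g>2$. Write
$$X_i=\Ch_{z_i}(\Pi,\tilde G_i),\qquad V=S^{2g}\times\prod_iX_i,\qquad F=K^{2g},$$
so that $Y=V/F$. By Theorem \ref{Thm-fibres}, each $X_i$ is normal with constant units, and its smooth projective models have $b_1=0$; these properties pass from the representation variety to its quotient. By Fact \ref{Fact-Cl} (3), the $X_i$ are factorial, except for the $\kappa$ factors described in Proposition \ref{Prop-SL2}. Fact \ref{Fact-Cl} (2) then gives $\Cl V\cong(\ZZ/2)^\kappa$. Restricting a line bundle to each factor shows that $\Pic V=0$.

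The kernel of $F\to S^{2g}$ is $Z^{2g}$, so the elements outside $Z^{2g}$ have no fixed points in $V$. The group $Z^{2g}$ acts faithfully: each entry $A_i$ or $B_i$ takes all values in $\tilde G$, and $Z$ acts faithfully on $\tilde G\ds\tilde G$. It also preserves the symplectic form \cite[Lemma 3.6]{Shu1}. Hence $F$ acts freely outside codimension two, and Fact \ref{Fact-Cl} (1) applies.

In the sequence $1\to\CC^*\to\cO(V)^*\to X(S^{2g})\to0$, the group $F$ acts trivially on the outer terms. Since $\Hom(F,X(S^{2g}))=0$, we get
$$
H^1(F,\cO(V)^*)\cong\operatorname{coker}\big(X(S^{2g})\to\Hom(F,\CC^*)\big)\cong\Hom(Z^{2g},\CC^*).
$$
The equivariant double covers of Proposition \ref{Prop-SL2} descend to classes of order two in $\Cl Y$, which map to the generators of $\Cl V$. So $\Cl Y\to\Cl V$ is a split surjection. This proves (i) and (ii).

Since $\Pic V=0$, a Cartier class on $Y$ is given by a character of $Z^{2g}$, and this character is trivial on all stabilisers. Every $c\in Z$ has the form $s\,w(s)^{-1}$ for a Coxeter element $w$. By Lemma \ref{Lem-fixed} with $t=z$, each element $(1,\ldots,1,c,1,\ldots,1)$ has a fixed point in $V$. These elements generate $Z^{2g}$, so $\Pic Y=0$.
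\end{proof}

\subsection{Punctured surfaces: reduction to special linear groups}\label{subsec-nonA}

Multiplication gives an isomorphism
\begin{equation}\label{eq-punct}
\Ch_{\cC}(\Pi,G)\cong\big(S^{2g}\times\Ch_{\cC'}(\Pi,G_1)\big)/(S\cap G_1)^{2g},
\end{equation}
where the action is free. Let $\tilde\cC=(\tilde C_j)_j$ be a tuple of classes of $\tilde G$ lifting $\cC'$. By Lemma \ref{Lem-irr} (ii), the projection $\Rep_{\tilde\cC}(\Pi,\tilde G)\to\prod_j\overline{\tilde C_j}$ is flat with integral fibres. So $\Rep_{\tilde\cC}(\Pi,\tilde G)$ is irreducible of dimension
\begin{equation}\label{eq-dim}
(2g-1)\dim G_1+\sum_j\dim C_j,
\end{equation}
and its general point is an irreducible tuple. Every point of $\Rep_{\cC'}(\Pi,G_1)$ lifts to one of these finitely many varieties. Their images are therefore the irreducible components of $\Rep_{\cC'}(\Pi,G_1)$, and the quotients of these images are the irreducible components of $\Ch_{\cC'}(\Pi,G_1)$.

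\begin{Prop}\label{Prop-nonA}
If $G_1$ is not a direct product of special linear groups, then no irreducible component of $\Ch_{\cC}(\Pi,G)$ admits a symplectic resolution.
\end{Prop}
\begin{proof}
Put $\tilde R=\Rep_{\tilde\cC}(\Pi,\tilde G)$. Let $R$ be its image in $\Rep_{\cC'}(\Pi,G_1)$, and $R^\nu$ the normalisation of $R$. Then $R^\nu\ds G_1$ is the normalisation of $R\ds G_1$. By \eqref{eq-punct}, it suffices to show that $S^{2g}\times(R^\nu\ds G_1)$ has no symplectic resolution.

\emph{Step 1: a point with nontrivial stabiliser.} There are an elliptic $w$ and a noncentral $s\in\tilde T$ such that $c=s\,w(s)^{-1}$ lies in $Z$. Indeed, if $Z\ne1$, take a Coxeter element $w$ and solve for $s$ with $c\ne1$. Otherwise some factor of $\tilde G$ is not of type A. A coefficient greater than one in its highest root gives a noncentral $s$ with semi-simple centraliser, and we let $w$ be a Coxeter element of this centraliser.

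Choose $t_j\in\tilde T\cap\overline{\tilde C_j}$. Lemma \ref{Lem-fixed} with $t=\prod_jt_j$ gives a point $\tilde\rho\in\tilde R$ with $M_j=t_j$. We claim that $\tilde R$ is unibranch at $\tilde\rho$. The tuple $(A_i,B_i)_i$ is irreducible, so $\tilde R$ is smooth over $\prod_j\overline{\tilde C_j}$ at $\tilde\rho$. Moreover, $\overline{\tilde C_j}$ is a homogeneous bundle over the class of $t_j$, and its fibre is the closure of a unipotent class in the connected group $C_{\tilde G}(t_j)$. This fibre is an irreducible cone, so it is unibranch at its vertex. The claim follows.

Conjugation by $s$, followed by multiplication of $A_1$ by $c^{-1}$, fixes $\tilde\rho$. It therefore fixes the unique point above $\tilde\rho$ in the normalisation of $\tilde R$. The image $\rho\in R^\nu$ of that point is fixed by $s$. Its orbit is closed, and its stabiliser $F$ in the adjoint group $G_{\mathrm{ad}}$ is finite and nontrivial.

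\emph{Step 2: the fixed loci.} We adapt the endoscopic estimate of \cite[Proposition 5.8]{Shu1}. Let $R'\subset R$ be the open subset where $(A_i,B_i)_i$ is irreducible. Let $1\ne\sigma\in F$, and let $L=G_1^\sigma$, so that $\dim G_1-\dim L\ge2$. At an irreducible tuple in $L^{2g}$, the differential of the product of commutators $G_1^{2g}\to G_1$ is surjective. Taking $\sigma$-invariants shows the same for $L^{2g}\to L$. Hence
$$\dim(R')^\sigma\le(2g-1)\dim L+\sum_j\dim C_j.$$
The set $(R')^\sigma$ is $L$-stable. Comparing with \eqref{eq-dim}, we see that $G_1\cdot(R')^\sigma$ has codimension at least $(2g-2)(\dim G_1-\dim L)\ge4$ in $R$.

Luna's theorem provides a normal irreducible $F$-stable slice $U$ through $\rho$, which we may take to lie over $R'$, such that $G_{\mathrm{ad}}\times U\to R^\nu$ and $U/F\to R^\nu\ds G_1$ are \'etale. By the above estimate, $U^\sigma$ has codimension at least four in $U$ for every $\sigma\ne1$. Since $F$ fixes $\rho$, Lemma \ref{Lem-free} shows that $S^{2g}\times U/F$ has no symplectic resolution.
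\end{proof}

\subsection{Punctured surfaces: special linear groups}\label{subsec-A}

In the next two propositions, $\cC$ is a tuple of classes of $\SL_n$, $R=\Rep_{\cC}(\Pi,\SL_n)$ and $X=R\ds\SL_n$. The first construction is that of \cite{Yam} and \cite{ST}. We phrase it in terms of flags, because we need its equivariance.

\begin{Prop}\label{Prop-indiv}
If $\cC$ is indivisible or $g=n=2$, then $X$ has a projective symplectic resolution to which the action of $Z_{\SL_n}^{2g}$ lifts, preserving the symplectic form.
\end{Prop}
\begin{proof}
If $g=n=2$ and $\cC$ is divisible, then $X=\Ch(\Pi,\SL_2)$. The blow-up of its reduced singular locus is a symplectic resolution \cite[Theorem 1.9]{BS}, and it is equivariant.

Suppose that $\cC$ is indivisible. Let $\xi_{j,1},\ldots,\xi_{j,l_j}$ be the roots of the minimal polynomial of $C_j$, with multiplicity. Let $n_{j,a}$ be the rank of $\prod_{b\le a}(M-\xi_{j,b})$ for $M\in C_j$. Let $\hat C_j$ be the variety of pairs consisting of a matrix $M$ and a flag $\CC^n=V_{j,0}\supset\cdots\supset V_{j,l_j}=0$ such that
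$$\dim V_{j,a}=n_{j,a},\qquad(M-\xi_{j,a})V_{j,a-1}\subset V_{j,a}.$$
It is a projective resolution of $\overline C_j$ (see \cite[\S 2]{CB}), and it is a quasi-Hamiltonian space with moment map $M$ \cite{Boa}. Let $\hat R$ be the base change of $R$ to $\prod_j\hat C_j$. It is irreducible by Lemma \ref{Lem-irr} (ii).

Positive integers $\theta_{j,a}$ define a linearisation on $\hat R$. A point is semistable if every nonzero subrepresentation $V'$ satisfies
$$
\frac{1}{\dim V'}\sum_{j,a}\theta_{j,a}\dim(V'\cap V_{j,a})\le\frac1n\sum_{j,a}\theta_{j,a}n_{j,a}.
$$
Choose $\theta$ generically, and suppose that equality holds for a proper $V'$. Write $\dim V'/n=b/m$ in lowest terms, so that $m>1$. Genericity forces $\dim(V'\cap V_{j,a})=bn_{j,a}/m$ for all $j$ and $a$. So $m$ divides every $n_{j,a}$, and hence the multiplicity of every Jordan block. Thus $C_j=D_j^{\oplus m}$. Put $\delta=\prod_j\det D_j$. Taking determinants of the defining relation on $\CC^n$ and on $V'$ gives $\delta^m=\delta^b=1$. Then $\delta=1$, contradicting indivisibility.

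So all semistable points are stable, and $\PGL_n$ acts freely on them. By quasi-Hamiltonian reduction \cite{AMM}, the quotient is smooth and symplectic. It is projective and birational over $X$. Multiplying the $A_i$ and $B_i$ by central elements preserves stability, and it preserves the form as in \cite[Lemma 3.6]{Shu1}.
\end{proof}

The next proof follows a strategy of \cite{KLS} and \cite{BS0}. Theorem \ref{Thm-fibres} supplies the required local factoriality.

\begin{Prop}\label{Prop-div}
Suppose that $\cC$ is divisible and $(g,n)\ne(2,2)$. Then $X$ has a normal open subset $X^\circ$, smooth outside codimension three, which contains a singular point $x$ such that $\Cl(\cO_{X,x})$ is a torsion group.
\end{Prop}
\begin{proof}
Let $R^\circ\subset R$ be the inverse image of $P:=\prod_jC_j$. By Theorem \ref{Thm-fibres}, the flat map $R^\circ\to P$ has normal integral fibres, so $R^\circ$ is normal. The theorem also applies to the geometric generic fibre, because an algebraic closure of $\CC(P)$ is isomorphic to $\CC$. That fibre is therefore factorial with constant units. By Hilbert's Theorem 90, the generic fibre has trivial class group. Any prime divisor of $R^\circ$ that does not dominate $P$ is the pullback of a prime divisor of the smooth variety $P$. It follows that every Weil divisor on $R^\circ$ is Cartier.

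Let $X^\circ$ be the complement in $X$ of the image of $R\setminus R^\circ$. It is open and normal, and it is smooth along the irreducible locus. By \eqref{eq-punct} and \eqref{eq-dim}, a nonempty character variety for $\GL_n$ has dimension $(2g-2)n^2+2+\sum_j\dim C_j$. Hence the direct sums of representations of ranks $n_1$ and $n_2$ have codimension at least $4(g-1)n_1n_2-2\ge6$ in $X^\circ$.

Write $C_j=D_j^{\oplus m}$ as in the definition of divisibility. By Lemma \ref{Lem-irr} (ii), there is an irreducible representation $\rho_0$ with $A_i,B_i\in\SL_{n/m}$ and $M_j\in D_j$. Then $\rho=\rho_0^{\oplus m}$ has a closed orbit and defines a point $x\in X^\circ$. The identity component of its stabiliser is $\SL_m$, so the stabiliser has only finitely many characters.

Let $E$ be a prime divisor of $X^\circ$. Pull it back over the irreducible locus and take the closure in $R^\circ$. We obtain an invariant Cartier divisor, cut out by an invariant section $\sigma$ of a linearised line bundle $\mathcal L$. For some $N>0$, the stabiliser of $\rho$ acts trivially on the fibre of $\mathcal L^N$ at $\rho$. So $\mathcal L^N$ has a nonzero invariant section on the closed orbit of $\rho$. By reductivity, this extends to an invariant section $\tau$ over the inverse image of an affine neighbourhood of $x$. The invariant function $\sigma^N/\tau$ is an equation for $NE$ near $x$. Hence $\Cl(\cO_{X,x})$ is a torsion group.

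It remains to see that $x$ is singular. The Hamiltonian vector field of a function on $X$ lifts to an invariant vector field on $R^\circ$ \cite[Proposition 4.6]{AMM}. Any vector field preserves the singular locus of $R^\circ$, which is the set of points with infinite stabiliser. So Hamiltonian vector fields preserve the ideal of its image in $X^\circ$, namely the reducible locus. Suppose that $X$ is smooth at $x$. The reducible locus has codimension at least two, so the symplectic form extends to a nondegenerate form near $x$. Hamiltonian vector fields then span $T_xX$, and they preserve no nonzero proper ideal of $\cO_{X,x}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-C}]
By Proposition \ref{Prop-nonA}, we may assume (i). By \eqref{eq-punct}, the variety $\Ch_{\cC}(\Pi,G)$ is then irreducible, and it is a free quotient of $S^{2g}\times\prod_iX_i$, where $X_i$ is a character variety for $\SL_{n_i}$.

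If (ii) holds, take the product of $S^{2g}$ with the resolutions of Proposition \ref{Prop-indiv}. The group $(S\cap G_1)^{2g}$ acts freely and symplectically on it, and the quotient is a projective symplectic resolution.

Suppose that (ii) fails for $i=1$, and that a symplectic resolution exists. Pull it back to $X_1^\circ\times S^{2g}\times\prod_{i\ne1}X_i^{\reg}$, with $X_1^\circ$ as in Proposition \ref{Prop-div}. By Fact \ref{Fact-res} (1), the resulting resolution contracts no divisor. Restricting it over a general point of the other factors, we get a resolution of $X_1^\circ$ that contracts no divisor. This contradicts Fact \ref{Fact-res} (3) at the point $x$.
\end{proof}

\section{The case $g=1$}\label{sec-g1}

\subsection{Identity components}

Let $T$ be a maximal torus of a reductive group $G$, with Weyl group $W$, root system $\Phi$ and cocharacter lattice $\Lambda$. We write $\exp:\Lambda\otimes\QQ\to T$ for the exponential map with kernel $\Lambda$. The arguments below are close in spirit to Steinberg's treatment of disconnected centralisers and torsion primes \cite{St}.

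\begin{Lem}\label{Lem-Cox}
Suppose that for every $t\in T$, the stabiliser $W_t$ is generated by reflections. Then
$$\Lambda\cap\QQ\Phi^\vee=\sum_{\alpha\in\Phi}(\Lambda\cap\QQ\alpha^\vee).$$
\end{Lem}
\begin{proof}
Denote the right hand side by $\Lambda'$; it is $W$-stable. Let $\lambda\in\Lambda\cap\QQ\Phi^\vee$ and let $c$ be a Coxeter element. Since $1-c$ is invertible on $\QQ\Phi^\vee$, we can write $\lambda=x-cx$. Then $c$ fixes $t=\exp x$, so $c=s_1\cdots s_l$ for some reflections $s_j$ that fix $t$. Each $x-s_jx$ lies in $\Lambda$ and is proportional to a coroot. Therefore
\[
\lambda=\sum_{j=1}^ls_1\cdots s_{j-1}(x-s_jx)\in\Lambda'.\qedhere
\]
\end{proof}

\begin{Thm}\label{Thm-TT}
The following are equivalent.
\begin{itemize}
\item[(i)] $(T\times T)/W$ admits a projective symplectic resolution.
\item[(ii)] $(T\times T)/W$ admits a symplectic resolution.
\item[(iii)] The stabiliser in $W$ of every point of $T\times T$ is generated by reflections.
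\item[(iv)] $G_1$ is a direct product of groups of the form $\SL_n$, $\Sp_{2n}$ and $\SO_{2n+1}$.
\end{itemize}
\end{Thm}
\begin{proof}
Clearly (i) implies (ii). Corollary \ref{Cor-Ver} shows that (ii) implies (iii), since each tangent space is a sum of two copies of $\Lie T$.

Assume (iii). The points $(t,1)$ show that Lemma \ref{Lem-Cox} applies to $G$. Now $\Lambda\cap\QQ\Phi^\vee$ is the cocharacter lattice of $T\cap G_1$. By the lemma, it splits according to the irreducible components of $\Phi$, so $G_1$ is a direct product of almost simple groups. If a factor is not simply connected, then the lemma gives a root $\alpha$ of that factor with $\Lambda\cap\QQ\alpha^\vee\ne\ZZ\alpha^\vee$. As $\langle\alpha,\alpha^\vee\rangle=2$, this means $\alpha^\vee/2\in\Lambda$. So $\langle\beta,\alpha^\vee\rangle$ is even for every root $\beta$. This only happens in type $B_n$, $n\ge1$, and the factor is then $\SO_{2n+1}$.

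It remains to exclude simply connected factors of types other than A and C. Condition (iii) passes to the factors, so we may assume that $G$ is such a group. Let $\Delta$ be a basis of $\Phi$. Write the highest root and its coroot as
$$\beta=\sum_{\alpha\in\Delta}n_\alpha\alpha,\qquad\beta^\vee=\sum_{\alpha\in\Delta}m_\alpha\alpha^\vee.$$
Outside types A and C, there is an $\alpha$ with $m_\alpha>1$. Put $t_1=\exp(\varpi_\alpha^\vee/n_\alpha)$, where $\varpi_\alpha^\vee$ is the fundamental coweight. The centraliser $M$ of $t_1$ is connected, because $G$ is simply connected, so its Weyl group is $W_{t_1}$. By the theory of Borel-de Siebenthal, its root system has basis $(\Delta\setminus\{\alpha\})\cup\{-\beta\}$. Hence $M$ is semi-simple, and its coroot lattice has index $m_\alpha$ in $\Lambda=\ZZ\Phi^\vee$.

The points $(t_1,t)$ show that Lemma \ref{Lem-Cox} applies to $M$. Every coroot is conjugate to a simple one, so it is primitive in $\Lambda$. The lemma thus says that the coroots of $M$ generate $\Lambda$. This contradicts $m_\alpha>1$, and proves (iv).

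Assume (iv), and put $A=\CC^*\times\CC^*$. We use the known resolutions for the individual factors (see \cite{BS} and \cite[\S 7.2]{Shu1}). For $\SL_n$, take the fibre over $1$ of the product map $\Hilb^n(A)\to A$. The group $Z_{\SL_n}^2=A[n]$ acts on it by translation. For $\Sp_{2n}$ and $\SO_{2n+1}$, the variety is the $n$-th symmetric power of the quotient of $A$ by inversion. Take $\Hilb^n$ of the minimal resolution of that surface. The group $Z_{\Sp_{2n}}^2=A[2]$ acts on it, and $\SO_{2n+1}$ has trivial centre.

The product $\tilde X$ of these varieties is thus a $Z_{G_1}^2$-equivariant projective symplectic resolution of $(T\cap G_1)^2/W$, with invariant symplectic form. The group $(S\cap G_1)^2$ acts freely on $S^2\times\tilde X$, and the quotient is a projective symplectic resolution of $(T\times T)/W$.
\end{proof}

\subsection{Arbitrary components}\label{subsec-g1-all}

Suppose first that $\tilde G$ is almost simple, and let $z\in Z_{\tilde G}$. Expand a coweight representing $z$ in the basis of simple coroots, and let $I(z)$ be the set of indices with nonintegral coefficient. Let $\tilde L_z$ be the standard Levi subgroup with simple roots $I(z)$, and put
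$$\tilde T_z:=\tilde L_z/[\tilde L_z,\tilde L_z],\qquad W_z:=N_{\tilde G}(\tilde L_z)/\tilde L_z.$$

\begin{Fact}\label{Fact-BFM}\hfill
\begin{itemize}
\item[(1)] There is an isomorphism $\Ch_z(\Pi,\tilde G)\cong(\tilde T_z\times\tilde T_z)/W_z$. It sends a pair in $\tilde L_z$ to the class of its image in $\tilde T_z\times\tilde T_z$. In particular, $Z_{\tilde G}^2$ acts by translation through $Z_{\tilde G}\to\tilde T_z$.
\item[(2)] $\tilde T_z$ and $W_z$ are a maximal torus and the Weyl group of the simply connected group $H$ attached to $(\tilde G,z)$ in the introduction.
\end{itemize}
\end{Fact}

Part (1) is the theorem of Li-Nadler-Yun \cite[Theorem 6.3.1]{LNY} for $\tilde G/\langle z\rangle$, as recalled in \cite[\S 7.1]{Shu1}. Passing to $\tilde G/\langle z\rangle$ changes neither side. Indeed, $z$ lies in $[\tilde L_z,\tilde L_z]$, and conjugating a pair by one of its entries multiplies the other entry by $z^{\pm1}$. Part (2) is due to Borel-Friedman-Morgan \cite{BFM}; in this form it is in \cite[Proposition 7.8 and the proof of Proposition 7.14]{Shu1}.

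\begin{Lem}\label{Lem-kernel}
The map $Z_{\tilde G}\to\tilde T_z$ has kernel $\langle z\rangle$, and its image is central in $H$.
\end{Lem}
\begin{proof}
The image is fixed by $W_z$. As $H$ is simply connected, the fixed points of $W_z$ in $\tilde T_z$ form its centre.

An element $c$ lies in the kernel if and only if $I(c)\subset I(z)$. This settles the cases where $z$ is trivial or generates $Z_{\tilde G}$. If $\tilde G=\SL_n$ and $z$ has order $d$, then $[\tilde L_z,\tilde L_z]=\SL_d^{n/d}$, and the scalar matrices in this group form $\langle z\rangle$.

In the remaining case, $\tilde G$ has type $D_n$ with $n\ge4$, and $z$ has order two. We must show that the kernel is not the whole centre. We have $I(\varpi_1^\vee)=\{n-1,n\}$. The sets $I(\varpi_{n-1}^\vee)$ and $I(\varpi_n^\vee)$ both contain $1$, and for even $n$ each of them contains only one of $n-1$ and $n$. So for $z$ of order two, some $I(c)$ is not contained in $I(z)$.
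\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-A}]
Now let $G$ be any reductive group. By Lemma \ref{Lem-kernel}, the group $K\subset S\times Z_{\tilde G}$ maps onto a finite central subgroup $\bar K$ of $S\times H$. The reductive group $G(z):=(S\times H)/\bar K$ has maximal torus and Weyl group
$$T_z:=\Big(S\times\prod_i\tilde T_{z_i}\Big)\big/\bar K,\qquad W_z:=\prod_iW_{z_i}.$$
By \eqref{eq-comp} and Fact \ref{Fact-BFM}, we have $\Ch(\Pi,G)_z\cong(T_z\times T_z)/W_z$. A resolution of a symplectic singularity is symplectic exactly when it is crepant, so we need not compare the symplectic forms on the two sides.

The elements of $K$ with trivial component in $S$ are those of $Z$. Hence $\bar K\cap H=\bar Z$, and the derived subgroup of $G(z)$ is $H/\bar Z$. The theorem follows by applying Theorem \ref{Thm-TT} to $G(z)$.
\end{proof}

\subsection{Class groups}\label{subsec-g1-Cl}

\begin{proof}[Proof of Theorem \ref{Thm-B} for $g=1$]
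The group $W_z$ acts on $V=T_z\times T_z$ freely outside codimension two. We have $\Cl V=0$, and $\cO(V)^*=\CC^*\times X(T_z)^2$ as a $W_z$-module. Thus (iii) follows from Fact \ref{Fact-Cl} (1).

Suppose that a cocycle $(u_w)_w$ gives a Cartier class, so that $u_w$ equals $1$ on $V^w$. Evaluating at the identity shows that each $u_w$ is a character of $V$; we write characters additively. Let $c=s_1\cdots s_l$ be the product of the simple reflections, with simple roots $\alpha_1,\ldots,\alpha_l$. Since $u_c$ is trivial on $V^c$, it lies in $(1-c)X(V)$. After subtracting a coboundary, we may assume that $u_c=0$.

The relation $u_{s_j}+s_ju_{s_j}=0$ shows that both components of $u_{s_j}$ are proportional to $\alpha_j$. We also have
$$0=u_c=\sum_js_1\cdots s_{j-1}u_{s_j},$$
and the roots $s_1\cdots s_{j-1}\alpha_j$ are linearly independent. So every $u_{s_j}$ vanishes, and the cocycle is trivial. Hence $\Pic Y=0$.
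\end{proof}

\end{document}
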